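\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\providecommand{\norm}[1]{\left\lVert{#1}\right\rVert}
\newcommand{\dual}[2]{\left\langle{#1}, \, {#2}\right\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of the energy equality]
{A Short Proof of the Energy Equality for the $3$D Critical Convective
Brinkman--Forchheimer Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q35, 76S05; Secondary 35D30}


\keywords{Brinkman--Forchheimer, Energy equality, Weak solutions,
Critical exponent, Steklov averages}

\begin{abstract}
Hajduk and Robinson proved that all weak solutions of the critical convective
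Brinkman--Forchheimer equations
$$ \partial_tu - \mu\Delta u + (u \cdot \nabla)u + \nabla p + \beta\abs{u}^{2}u = 0 $$
on the $3$D torus satisfy the energy equality and are continuous in time with
values in $L^2$. In this paper we obtain their theorem from a single
substitution: we test the equations on a short time interval around $s$ with
the time-independent field $u(s)$, and then integrate in $s$. No smooth
approximation of the solution is constructed, and no chain rule in time is
used. The proof is the same on the torus and on an arbitrary open subset
of $\mathbb{R}^3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with weak solutions of the convective
Brinkman--Forchheimer (CBF) equations, which are obtained by adding an
absorption term $\beta\abs{u}^{r-1}u$ to the Navier--Stokes equations (NSE).
For the critical exponent $r = 3$ they read
\begin{equation} \label{cbf}
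\left\{\begin{aligned}
\partial_tu - \mu\Delta u + (u \cdot \nabla)u + \nabla p + \beta\abs{u}^{2}u &= 0, \\
\dv u &= 0, \\
u(\cdot, 0) &= u_0.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$ and the pressure $p$, and $\mu, \beta$ are
arbitrary positive constants. The domain $\Omega$ is either the torus
$\mathbb{T}^3$, as in \cite{HR}, or any open subset of $\mathbb{R}^3$, with
the no-slip boundary condition. A Darcy term $\alpha u$ and an external force
will be added in Section \ref{s:general}.

Our notation follows \cite{HR}. Let $\mathcal{D}_{\sigma}(\Omega)$ consist of
the smooth, compactly supported, divergence-free vector fields on $\Omega$,
and let
$$ H, \ X_q, \ V := \mbox{the closures of } \mathcal{D}_{\sigma}(\Omega)
\mbox{ in } L^2(\Omega), \ L^q(\Omega), \ W^{1,2}(\Omega), \mbox{ respectively}. $$
For $0 < T < \infty$ we write $\mathcal{D}_{\sigma}(\Omega_T)$ for the smooth
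fields $\varphi$ with compact support in $\Omega_T := \Omega \times [0, T)$
such that $\varphi(t) \in \mathcal{D}_{\sigma}(\Omega)$ for each $t$. On the
torus one may include the condition of zero mean in the definition of
$\mathcal{D}_{\sigma}(\Omega)$; our arguments are valid with or without it. We
put $\dual{v}{w} := \int_{\Omega} v \cdot w \dd x$ whenever $v \cdot w$ is
integrable, and $\norm{\cdot}$ stands for the norm of $L^2(\Omega)$.

The notion of solution is also that of \cite{HR}.

\begin{definition} \label{def:weak}
A \emph{weak solution} of \eqref{cbf} on $[0, T)$ is a function
$u \colon [0, T) \to H$ with $u(0) = u_0$ such that
$$ u \in L^{\infty}(0, T; H) \cap L^4(0, T; X_4) \cap L^2(0, T; V) $$
and, whenever $0 \leq t_0 < t_1 < T$ and
$\varphi \in \mathcal{D}_{\sigma}(\Omega_T)$,
\begin{multline*}
\dual{u(t_1)}{\varphi(t_1)} - \dual{u(t_0)}{\varphi(t_0)}
- \int_{t_0}^{t_1} \dual{u}{\partial_t\varphi} \dd s \\
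+ \int_{t_0}^{t_1} \Big( \mu\dual{\nabla u}{\nabla\varphi}
+ \big\langle (u \cdot \nabla)u + \beta\abs{u}^2u, \, \varphi \big\rangle \Big) \dd s = 0.
\end{multline*}
\end{definition}

No energy inequality is assumed here. Our aim is to give a short proof of the
following theorem, which for $\Omega = \mathbb{T}^3$ is the main result of
Hajduk and Robinson \cite[Theorem 1.4]{HR}.

\begin{theorem} \label{thm:main}
Let $u_0 \in H$ and let $u$ be any weak solution of \eqref{cbf} on $[0, T)$.
Then $u$ extends to a function in $C([0, T]; H)$, and \emph{the energy equality}
\begin{equation} \label{equality}
\norm{u(t_1)}^2 + 2\mu\int_{t_0}^{t_1} \norm{\nabla u(s)}^2 \dd s
+ 2\beta\int_{t_0}^{t_1} \norm{u(s)}_{L^4}^4 \dd s = \norm{u(t_0)}^2
\end{equation}
holds for all $0 \leq t_0 < t_1 \leq T$.
\end{theorem}

For weak solutions of the NSE that belong to $L^4(0, T; L^4)$ the energy
equality goes back to Prodi \cite{Prodi} and Lions \cite{Lions}; see also
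Galdi \cite[Theorem 4.1]{Galdi}. The obstacle, there and here, is that $u$ is
not an admissible test function, and the usual remedy is to approximate it by
admissible ones. In \cite{HR} this is done using the $L^4$ convergence of
cubical partial sums of Fourier series, a density lemma in space-time, and
mollification in time, after which two successive limits are taken. Fefferman,
Hajduk and Robinson \cite{FHR} treated smooth bounded domains by replacing the
Fourier sums with the Stokes semigroup in $L^4$ (see also \cite{GM}). Recently
Khan, Gautam and Mohan \cite{KGM} treated $\mathbb{R}^3$, using
Bogovski\u{\i} operators, and unbounded domains of uniform $C^{1,1}$ type,
using the Stokes resolvent and a generalised Lions--Magenes lemma.

There are two familiar ways to shorten such arguments. On the torus one can
smooth $u$ by convolution in $x$. This avoids Fourier series, but one still
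has to derive the equation for the smoothed field and justify its energy
identity before removing the smoothing. Alternatively, one can quote an
abstract chain rule for $\norm{u(t)}^2$ of Lions--Magenes type (see
\cite{CV}, \cite{KGM}, \cite{Strauss}), which moves the regularisation into
the proof of the quoted result.

We need neither of these. Although the function $t \mapsto u(t)$ is not an
admissible test function, almost every one of its \emph{values} is, because it
lies in $V$. We test with $u(s)$ on the interval
$[s - h, s + h] \cap [t_0, t_1]$ and integrate in $s$. The terms that come
from $\partial_tu$ then cancel under a shift of variable, except for one
average at each endpoint, and the limit $h \to 0$ gives \eqref{equality} for
every pair $t_0, t_1$ directly. The only tools are the inequalities of
H\"older and Sobolev and the continuity of translations in $L^q$.

The ingredients of this argument are classical. Averages over short time
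intervals are the Steklov averages of parabolic theory \cite{LSU}, and
inserting values of the solution into a time-integrated equation is a
well-known way of estimating time translates (see e.g.\ Alt and Luckhaus
\cite{AL}). Our cancellation is the counterpart, for the kernel
$\frac{1}{2h}\chi_{[-h, h]}$, of the one obtained from an even mollifier in
\cite{Galdi} and \cite{HR}, and we use weak continuity at the endpoints as
they do. Also close to ours is Prodi's argument as presented by Maremonti
\cite[Section 2]{Maremonti}, which regularises only in time, but starts from a
weak formulation that already admits time-dependent test functions with values
in $V$. What we add is the observation that, once the intervals are cut off at
$t_0$ and $t_1$, the whole theorem follows from time-independent test
functions, so that the approximation problem studied in \cite{HR}, \cite{FHR}
and \cite{KGM} does not arise for \eqref{cbf}.

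\section{Preliminaries}

We recall three standard facts. The first is the Sobolev inequality
\begin{equation} \label{sobolev}
\norm{v}_{L^q} \leq c\norm{v}_{W^{1,2}}
\quad \mbox{for} \quad v \in V, \quad 2 \leq q \leq 6,
\end{equation}
which requires no regularity of an open set $\Omega$, since elements of $V$
can be extended by zero. The second is
\begin{equation} \label{skew}
\dual{(v \cdot \nabla)v}{v} = 0 \quad \mbox{for} \quad v \in V.
\end{equation}
Indeed, for $v \in \mathcal{D}_{\sigma}(\Omega)$ the integrand is
$\frac{1}{2}\dv(\abs{v}^2v)$, and the left-hand side is continuous on $V$ by
\eqref{sobolev} with $q = 4$.

The third concerns averages in time. Given a Banach space $X$ and
$w \in L^q(t_0, t_1; X)$ with $1 \leq q < \infty$, extend $w$ by zero outside
$(t_0, t_1)$. Then
\begin{equation} \label{average}
w_h(s) := \frac{1}{2h}\int_{s - h}^{s + h} w(\tau) \dd\tau
\quad \mbox{satisfies} \quad w_h \to w \ \mbox{ in } L^q(t_0, t_1; X)
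\end{equation}
as $h \to 0$, because
$\norm{w_h - w}_{L^q(\mathbb{R}; X)} \leq
\sup_{\abs{\tau} \leq h}\norm{w(\cdot + \tau) - w}_{L^q(\mathbb{R}; X)}$
and translations are continuous in $L^q(\mathbb{R}; X)$.

Now let $u$ be a weak solution. Since $u \in L^4(\Omega_T)$ and
$\nabla u \in L^2(\Omega_T)$, H\"older's inequality gives
$$ g := (u \cdot \nabla)u + \beta\abs{u}^2u \in L^{4/3}(0, T; L^{4/3}). $$
The next lemma records the usual consequences of testing with a field that
does not depend on time.

\begin{lemma} \label{lem:fixed}
The solution $u$ extends to a weakly continuous function $[0, T] \to H$, and
for all $0 \leq a < b \leq T$ and all $v \in V$
\begin{equation} \label{fixed}
\dual{u(b) - u(a)}{v}
+ \int_a^b \Big( \mu\dual{\nabla u(\tau)}{\nabla v} + \dual{g(\tau)}{v} \Big) \dd\tau = 0.
\end{equation}
\end{lemma}

\begin{proof}
Let $b < T$. For $v \in \mathcal{D}_{\sigma}(\Omega)$ we obtain \eqref{fixed}
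from Definition \ref{def:weak} with $\varphi = \theta(t)v(x)$, where $\theta$
is smooth, equals $1$ on $[0, b]$ and vanishes near $T$. By \eqref{sobolev}
each term of \eqref{fixed} is a bounded linear functional of $v \in V$, so the
identity holds on all of $V$.

In particular, $t \mapsto \dual{u(t)}{v}$ is uniformly continuous on $[0, T)$
for $v \in V$, being a primitive of a function in $L^1(0, T)$. The bound
$\abs{\dual{u(t)}{v}} \leq M\norm{v}$, where
$M := \norm{u}_{L^{\infty}(0, T; H)}$, therefore passes from almost every $t$
to every $t < T$. As $V$ is dense in $H$, we deduce first that
$\norm{u(t)} \leq M$ for all $t < T$, and then that $\dual{u(\cdot)}{v}$ is
uniformly continuous for every $v \in H$. It remains to define $u(T)$ as the
weak limit of $u(t)$ as $t \to T$, and to let $b \to T$ in \eqref{fixed}.
\end{proof}

\section{Energy equality for $r = 3$}

The identity \eqref{fixed} has no exceptional set of times, so $a$, $b$ and
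$v$ may all be chosen to depend on a parameter $s$. This is all that we need.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0 \leq t_0 < t_1 \leq T$ and $0 < h < t_1 - t_0$. For almost every
$s \in (t_0, t_1)$ we have $u(s) \in V$, and we apply \eqref{fixed} with
$$ v = u(s), \qquad a = s_- := \max\{s - h, t_0\}, \qquad b = s_+ := \min\{s + h, t_1\}. $$
Dividing by $2h$ and integrating in $s$, we obtain
\begin{equation} \label{key}
\frac{1}{2h}\int_{t_0}^{t_1} \dual{u(s_+) - u(s_-)}{u(s)} \dd s
+ \int_{t_0}^{t_1} \Big( \mu\dual{(\nabla u)_h}{\nabla u} + \dual{g_h}{u} \Big) \dd s = 0,
\end{equation}
where $(\nabla u)_h$ and $g_h$ are the averages \eqref{average} of the
restrictions of $\nabla u$ and $g$ to $(t_0, t_1)$.

By the definition of $s_{\pm}$,
\begin{align*}
\int_{t_0}^{t_1} \dual{u(s_+)}{u(s)} \dd s
&= \int_{t_0}^{t_1 - h} \dual{u(s + h)}{u(s)} \dd s
+ \int_{t_1 - h}^{t_1} \dual{u(t_1)}{u(s)} \dd s, \\
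\int_{t_0}^{t_1} \dual{u(s_-)}{u(s)} \dd s
&= \int_{t_0 + h}^{t_1} \dual{u(s - h)}{u(s)} \dd s
+ \int_{t_0}^{t_0 + h} \dual{u(t_0)}{u(s)} \dd s.
\end{align*}
The shift $s \mapsto s + h$ shows that the first integrals on the two
right-hand sides coincide. Hence the first term of \eqref{key} equals
$$ \frac{1}{2h}\int_{t_1 - h}^{t_1} \dual{u(t_1)}{u(s)} \dd s
- \frac{1}{2h}\int_{t_0}^{t_0 + h} \dual{u(t_0)}{u(s)} \dd s, $$
and by weak continuity this tends to
$\frac{1}{2}\norm{u(t_1)}^2 - \frac{1}{2}\norm{u(t_0)}^2$ as $h \to 0$.

In the second term of \eqref{key} we use \eqref{average}: on
$\Omega \times (t_0, t_1)$ we have $(\nabla u)_h \to \nabla u$ in $L^2$ and
$g_h \to g$ in $L^{4/3}$, and these are paired with the fixed functions
$\nabla u \in L^2$ and $u \in L^4$. The limit of \eqref{key} is therefore
$$ \frac{1}{2}\norm{u(t_1)}^2 - \frac{1}{2}\norm{u(t_0)}^2
+ \int_{t_0}^{t_1} \Big( \mu\norm{\nabla u}^2 + \dual{g}{u} \Big) \dd s = 0. $$
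By \eqref{skew}, $\dual{g}{u} = \beta\norm{u}_{L^4}^4$ at almost every time,
which proves \eqref{equality}.

Finally, \eqref{equality} shows that $t \mapsto \norm{u(t)}^2$ is continuous
on $[0, T]$. Together with weak continuity this gives, for each
$s \in [0, T]$,
$$ \norm{u(t) - u(s)}^2 = \norm{u(t)}^2 - 2\dual{u(t)}{u(s)} + \norm{u(s)}^2 \to 0
\quad \mbox{as} \quad t \to s, $$
and so $u \in C([0, T]; H)$.
\end{proof}

\section{Energy equality for the full equations with $3 \leq r \leq 5$} \label{s:general}

It is remarked in \cite{HR} that the energy equality persists in the presence
of a Darcy term and of a force in $L^1(0, T; H)$. We show that our proof
covers these terms too, together with a range of larger exponents. Consider
\begin{equation} \label{full}
\partial_tu - \mu\Delta u + (u \cdot \nabla)u + \nabla p + \alpha u
+ \beta\abs{u}^{r - 1}u = f, \qquad \dv u = 0.
\end{equation}
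Weak solutions are understood as in Definition \ref{def:weak}, with
$L^{r + 1}(0, T; X_{r + 1})$ in place of $L^4(0, T; X_4)$ and
$\beta\abs{u}^{r - 1}u + \alpha u - f$ in place of $\beta\abs{u}^2u$.

\begin{theorem}
Let $3 \leq r \leq 5$, $\alpha \geq 0$ and $f \in L^1(0, T; L^2)$. Then every
weak solution of \eqref{full} extends to a function in $C([0, T]; H)$, and for
all $0 \leq t_0 < t_1 \leq T$
\begin{multline*}
\norm{u(t_1)}^2 + 2\int_{t_0}^{t_1} \Big( \mu\norm{\nabla u}^2 + \alpha\norm{u}^2
+ \beta\norm{u}_{L^{r + 1}}^{r + 1} \Big) \dd s \\
= \norm{u(t_0)}^2 + 2\int_{t_0}^{t_1} \dual{f}{u} \dd s.
\end{multline*}
\end{theorem}

\begin{proof}
Since $r \geq 3$, we have
$u \in L^2(\Omega_T) \cap L^{r + 1}(\Omega_T) \subset L^4(\Omega_T)$. The
function $g$ is now the sum of three terms, and for each of them $u$ lies in
the space with the conjugate exponents:
\begin{align*}
(u \cdot \nabla)u &\in L^{4/3}(0, T; L^{4/3}),
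& u &\in L^4(0, T; L^4), \\
\beta\abs{u}^{r - 1}u &\in L^{(r + 1)/r}(0, T; L^{(r + 1)/r}),
& u &\in L^{r + 1}(0, T; L^{r + 1}), \\
\alpha u - f &\in L^1(0, T; L^2),
& u &\in L^{\infty}(0, T; L^2).
\end{align*}
Since $r \leq 5$, the space $V$ embeds in $L^4$, $L^{r + 1}$ and $L^2$ by
\eqref{sobolev}, so Lemma \ref{lem:fixed} and the identity \eqref{key} hold
with the same proofs. Applying \eqref{average} to each of the three terms, we
find that
$\int_{t_0}^{t_1}\dual{g_h}{u} \dd s \to \int_{t_0}^{t_1}\dual{g}{u} \dd s$.
By \eqref{skew} the last integrand equals
$\beta\norm{u}_{L^{r + 1}}^{r + 1} + \alpha\norm{u}^2 - \dual{f}{u}$, and we
conclude as before.
\end{proof}

We note that for $r > 5$ the space $V$ no longer embeds in $L^{r + 1}$. To
insert $v = u(s)$ in \eqref{fixed} one then needs to approximate it in both
norms at once, and it is at this point that results such as those of
\cite{FHR} and \cite{KGM} become relevant to our argument.

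\begin{thebibliography}{99}

\bibitem{AL}
\textsc{Alt, H.~W., and Luckhaus, S.}
Quasilinear elliptic-parabolic differential equations.
\emph{Math. Z. 183} (1983), 311--341.

\bibitem{CV}
\textsc{Chepyzhov, V.~V., and Vishik, M.~I.}
\emph{Attractors for Equations of Mathematical Physics}.
American Mathematical Society, Providence, RI, 2002.

\bibitem{FHR}
\textsc{Fefferman, C.~L., Hajduk, K.~W., and Robinson, J.~C.}
Simultaneous approximation in Lebesgue and Sobolev norms via eigenspaces.
\emph{Proc. Lond. Math. Soc. (3) 125} (2022), 759--777.

\bibitem{Galdi}
\textsc{Galdi, G.~P.}
An introduction to the Navier--Stokes initial-boundary value problem.
In \emph{Fundamental Directions in Mathematical Fluid Mechanics}.
Birkh\"auser, Basel, 2000, pp.~1--70.

\bibitem{GM}
\textsc{Gautam, S., and Mohan, M.~T.}
On the convective Brinkman--Forchheimer equations.
arXiv:2412.20940.

\bibitem{HR}
\textsc{Hajduk, K.~W., and Robinson, J.~C.}
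Energy equality for the 3D critical convective Brinkman--Forchheimer equations.
\emph{J. Differential Equations 263} (2017), 7141--7161. arXiv:1612.02020.

\bibitem{KGM}
\textsc{Khan, A., Gautam, S., and Mohan, M.~T.}
Divergence-free approximation in Sobolev and Lebesgue spaces on general
unbounded domains with applications to energy equality in fluid dynamics.
arXiv:2609.02769.

\bibitem{LSU}
\textsc{Ladyzhenskaya, O.~A., Solonnikov, V.~A., and Ural'tseva, N.~N.}
\emph{Linear and Quasilinear Equations of Parabolic Type}.
American Mathematical Society, Providence, RI, 1968.

\bibitem{Lions}
\textsc{Lions, J.-L.}
Sur la r\'egularit\'e et l'unicit\'e des solutions turbulentes des \'equations
de Navier Stokes.
\emph{Rend. Sem. Mat. Univ. Padova 30} (1960), 16--23.

\bibitem{Maremonti}
\textsc{Maremonti, P.}
A note on the Prodi--Serrin conditions for the regularity of a weak solution
to the Navier--Stokes equations.
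arXiv:1706.01377.

\bibitem{Prodi}
\textsc{Prodi, G.}
Un teorema di unicit\`a per le equazioni di Navier--Stokes.
\emph{Ann. Mat. Pura Appl. (4) 48} (1959), 173--182.

\bibitem{Strauss}
\textsc{Strauss, W.~A.}
On continuity of functions with values in various Banach spaces.
\emph{Pacific J. Math. 19} (1966), 543--551.

\end{thebibliography}

\end{document}
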